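\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erf}{erf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title{On the Banach-Mazur Distance between the Cube and the Cross-Polytope in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Banach-Mazur distance $d_n$ between the cube and the cross-polytope in $\R^n$ is known exactly for $n\le4$. For large $n$, classical estimates place it between $(\sqrt{2/\pi}-o(1))\sqrt n$ and $(1+o(1))\sqrt n$. We prove that neither constant is sharp: $0.85\sqrt n<d_n<0.98\sqrt n$ for all sufficiently large $n$. The lower bound answers a question of Kobos and Varivoda. For the upper bound we construct Hadamard matrices whose sum of entries stays below $0.98\,n^{3/2}$ under all sign changes of rows and columns. The same two constants are obtained for the Gale-Berlekamp switching game.
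\end{abstract}

\footnotetext{\textbf{Keywords} Banach-Mazur Distance, Hypercube, Cross-Polytope, Hadamard Matrix\\
\textbf{MSC Classification} 52A40, 46B07, 05B20}

\section{Introduction}

For convex bodies $K,L\subseteq\R^n$ that are symmetric about the origin, the \emph{Banach-Mazur distance} $d_{BM}(K,L)$ is the least $r$ such that $K\subseteq T(L)\subseteq rK$ for some linear operator $T$. Let $\mathcal C_n=[-1,1]^n$ be the cube, let $\mathcal C_n^*$ be the cross-polytope, and put $d_n=d_{BM}(\mathcal C_n,\mathcal C_n^*)$. With the notation $\|A\|_{\infty\to1}=\max_{x\in\mathcal C_n}\|Ax\|_1$, the definition becomes
\begin{equation}\label{defd}
d_n=\min\left\{\|T^{-1}\|_{\infty\to1}:\ T\text{ invertible},\ |T_{ij}|\le1\text{ for all }i,j\right\}.
\end{equation}

Determining $d_n$ is an old problem, discussed in the monograph \cite{tomczak} and in Section 7.2.1 of the recent survey \cite{survey}. Kobos and Varivoda \cite{kv} proved that $d_3=\frac95$ and $d_4=2$, and no further values are known. In high dimensions the best estimates that we are aware of are
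\begin{equation}\label{old}
0.7978\ldots=\sqrt{\frac2\pi}\le\liminf_{n\to\infty}\frac{d_n}{\sqrt n}\le\limsup_{n\to\infty}\frac{d_n}{\sqrt n}\le1.
\end{equation}
The lower bound follows from Gr\"unbaum's formula \cite{grunbaum} for the projection constant of $\ell_1^n$. Whether it is asymptotically optimal was left open in \cite[Remark 3.2]{kv}. The upper bound comes from Hadamard matrices, each of which gives $d_n\le\sqrt n$ in its own order. Xue \cite{xue} conjectured that $d_n\le\sqrt n+3$ in general. Particular Hadamard matrices can do better in a fixed dimension; for instance $d_{16}\le3.5$ was found by computer in \cite{kv2}. Over the complex field the distance is conjectured to be exactly $\sqrt n$ \cite{kv2}.

The purpose of this paper is to improve both sides of (\ref{old}). Let $G$ denote a standard normal variable and let
$$c_0=\E\left|\sqrt{\tfrac2\pi}+\sqrt{1-\tfrac2\pi}\,G\right|=\sqrt{\tfrac2\pi}\,\erf\left(\tfrac1{\sqrt{\pi-2}}\right)+\tfrac{\sqrt{2(\pi-2)}}{\pi}\,e^{-\frac1{\pi-2}}=0.85007\ldots$$
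We prove that
\begin{equation}\label{new}
c_0\le\liminf_{n\to\infty}\frac{d_n}{\sqrt n}\le\limsup_{n\to\infty}\frac{d_n}{\sqrt n}\le0.9797.
\end{equation}
Thus the question from \cite{kv} has a negative answer, and Xue's conjecture holds for all large $n$. Moreover, the equality $d_n=\sqrt n$, proved in \cite{kv} for $n=4$, can hold only in finitely many dimensions. Our arguments are asymptotic and do not give new exact values of $d_n$.

Section \ref{sectlower} contains the lower bound (Theorem \ref{twrlower}). The constant $\sqrt{2/\pi}$ is what one gets by choosing random signs on one side of a bilinear form and responding optimally on the other side. We allow one more response. For Hadamard matrices, the resulting value $c_0$ is the one suggested by the theory of approximate message passing, see \cite{dls}. The difficulty is that the matrix in (\ref{defd}) need not be orthogonal, and we overcome it with a rank inequality (Lemma \ref{lemrank}). The other tools are borrowed: Chatterjee's second order Poincar\'e argument \cite{chatterjee}, and the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{moo}, which was applied to Grothendieck's inequality in \cite{rs}.

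In Section \ref{sectupper} we prove the upper bound (Theorem \ref{twrupper}). We insert a random signed permutation into each step of Sylvester's doubling construction and estimate the first moment by the method of types. The extremal distributions turn out to be Gaussian, by an argument modelled on the doubling trick of Geng and Nair \cite{gn}. We recall, without being able to give a reference, that entropy estimates for randomized Hadamard recursions have been discussed informally for a related problem on quadratic forms with coefficients $\pm1$, so no priority is claimed for this device. Remark \ref{remgb} gives the application to the Gale-Berlekamp game.

We write $|x|$ for the Euclidean norm of a vector, and $\|A\|$ and $\|A\|_{HS}$ for the operator and Hilbert-Schmidt norms of a matrix. All logarithms are natural.

\section{The lower bound for the distance between the cube and the cross-polytope}
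\label{sectlower}

We use Grothendieck's inequality \cite{pisier} in the following form. For a real matrix $B$ and vectors $X_j,Y_i$ in a real Hilbert space,
\begin{equation}\label{groth}
\sum_j\Big|\sum_iB_{ji}\langle X_j,Y_i\rangle\Big|\le2\|B\|_{\infty\to1}\max_j|X_j|\max_i|Y_i|.
\end{equation}
Let $g,g'$ be independent standard Gaussian vectors in $\R^N$. We also need the Poincar\'e inequality $\Var\Phi(g)\le\E|\nabla\Phi(g)|^2$ and the identity
\begin{equation}\label{cov}
\operatorname{Cov}(\Phi_1(g),\Phi_2(g))=\int_0^1\E\big\langle\nabla\Phi_1(g),\nabla\Phi_2(\rho g+\sqrt{1-\rho^2}g')\big\rangle\,d\rho.
\end{equation}
For these facts, Hermite expansions and Stein's lemma, see \cite{np}.

Fix $\lambda>0$ and let
$$f(t)=\tanh(\lambda t),\qquad\mu=\E f'(G),\qquad\psi(t)=f(t)-\mu t,\qquad\sigma=\sqrt{\E\psi(G)^2}.$$
Define functions $P,Q$ by $P(t)\pm Q(t)=f(\sigma t\pm\mu)$, and put $\alpha=\E Q(G)\ge0$ and $\beta=\E P'(G)\ge0$. As $\lambda\to\infty$, we have $\mu\to\sqrt{2/\pi}$ and $\sigma^2\to1-2/\pi$. Hence
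\begin{equation}\label{limit}
\alpha\mu+\beta\sigma=\E\big[(\mu+\sigma G)f(\mu+\sigma G)\big]\longrightarrow c_0.
\end{equation}

Given unit vectors $v_1,\ldots,v_n\in\R^N$, where $N\ge n$, we put $u_i=\langle v_i,g\rangle$ and define $n\times n$ matrices by
$$R_{il}=\langle v_i,v_l\rangle,\qquad M_{il}=\E[\psi(u_i)\psi(u_l)],\qquad V_{ij}=\langle v_i,e_j\rangle.$$
The function $\psi$ is odd and orthogonal to $t$ in Gaussian measure. Its Hermite expansion therefore gives
\begin{equation}\label{herm}
M_{il}=\sum_{m\ge1}p_mR_{il}^{2m+1},\qquad p_m\ge0,\qquad\sum_mp_m=\sigma^2\le1.
\end{equation}
In particular $\sum_l|M_{il}|\le\sum_lR_{il}^2\le\|R\|$, and so $\|M\|\le\|R\|$.

The first lemma says that, for our purposes, orthonormal vectors are the worst case.

\begin{lem}\label{lemrank}
For every $\eps>0$ we have $\tr\left(V^T(M+\eps I)^{-1}V\right)\le n/\sigma^2$.
\end{lem}

\emph{Proof.} Let $W=(M+\eps I)^{-1}V$ and $\tau=\tr(W^TV)$. Let $y_i\in\R^N$ be the $i$-th row of $W$, completed with zeros. For $m\ge1$ consider the operator
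$$\sum_{i=1}^n\left(y_i\otimes v_i^{\otimes m}\right)\left(v_i^{\otimes(m+1)}\right)^T$$
on $(\R^N)^{\otimes(m+1)}$. Its rank is at most $n$ and its trace is $\sum_i\langle y_i,v_i\rangle=\tau$. Thus its squared Hilbert-Schmidt norm, which equals $\sum_{i,l}\langle y_i,y_l\rangle R_{il}^{2m+1}$, is at least $\tau^2/n$. By (\ref{herm}) we get
$$\frac{\sigma^2\tau^2}n\le\tr(W^TMW)\le\tr\left(W^T(M+\eps I)W\right)=\tau.\eqno\qed$$

\begin{lem}\label{lemgauss}
For each $n$ in a sequence tending to infinity, let there be given unit vectors $v_1,\ldots,v_n$, an index $j\le n$ and vectors $b,s,w\in\R^n$. Suppose that $\|R\|,|b|,|s|,|w|$ are bounded, $\|s\|_\infty\to0$, $\|w\|_\infty\to0$ and $w^TMw=1$. Put
$$h=\sum_ib_if(u_i),\qquad\eta=\sum_iw_i\psi(u_i),\qquad X=P(\eta)+g_jQ(\eta).$$
Then $\E|\nabla\eta|^2=O(1)$, $\max_k\E(\partial_k\eta)^2\to0$, and
$$\E[hX]\ge\alpha\mu\langle b,s\rangle+\beta\,b^TMw-\lambda|b|\,|s-Ve_j|-o(1).$$
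\end{lem}

\emph{Proof.} We have $|\sum_it_iv_i|^2\le\|R\||t|^2$ for $t\in\R^n$. This shows that $|\nabla\eta|=O(1)$. It also shows, by the Poincar\'e inequality, that
\begin{equation}\label{poinc}
\Var\Big(\sum_ic_i\chi(u_i)\Big)\le\|R\|\,\|\chi'\|_\infty^2\,|c|^2
\end{equation}
for every smooth function $\chi$ and $c\in\R^n$. For a unit vector $e$, the derivative $\partial_e\eta=\sum_iw_i\langle v_i,e\rangle\psi'(u_i)$ has mean zero. Since $\sum_i\langle v_i,e\rangle^2\le\|R\|$, inequality (\ref{poinc}) gives $\sup_e\E(\partial_e\eta)^2=O(\|w\|_\infty^2)$. The Hessian $\nabla^2\eta=\sum_iw_i\psi''(u_i)v_iv_i^T$ has operator norm $O(\|w\|_\infty)$ at every point.

Let $|c|=O(1)$ and let $\chi$ be bounded with a bounded derivative. The gradient of $\Gamma=\sum_ic_i\chi(u_i)\partial_{v_i}\eta$ is
$$\sum_ic_i\chi'(u_i)(\partial_{v_i}\eta)v_i+(\nabla^2\eta)\sum_ic_i\chi(u_i)v_i.$$
Both terms tend to zero in $L^2$ by the estimates above, so $\Var\Gamma\to0$.

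Put $\tilde f(t)=\int_0^1\E f'(\rho t+\sqrt{1-\rho^2}G)\,d\rho$. Then $0\le\tilde f\le\lambda$, the derivative of $\tilde f$ is bounded, and $\E\tilde f(G)=\mu$. By (\ref{cov}),
$$\E[f(u_i)\Phi]=\E[\tilde f(u_i)\partial_{v_i}\Phi],\qquad\E[\psi(u_i)\Phi]=\E[(\tilde f(u_i)-\mu)\partial_{v_i}\Phi].$$
Let $\Gamma_0$ be the variable $\Gamma$ for $c=w$, $\chi=\tilde f-\mu$, and let $\Gamma_1$ be the one for $c=b$, $\chi=\tilde f$. Taking $\Phi=\eta$ gives $\E\Gamma_0=\E\eta^2=1$ and $\E\Gamma_1=\E[h\eta]=b^TMw$. For every $\varphi$ with a bounded derivative we have
$$\E[\eta\varphi(\eta)]=\E[\Gamma_0\varphi'(\eta)]=\E\varphi'(\eta)+o(1).$$
By Stein's lemma, $\eta$ converges to $G$ in distribution. Taking $\Phi=X$, we obtain
$$\E[hX]=\E\big[\Gamma_1(P'(\eta)+g_jQ'(\eta))\big]+\E\Big[Q(\eta)\sum_ib_iV_{ij}\tilde f(u_i)\Big].$$
Since $\E[g_jQ'(\eta)]=\E[Q''(\eta)\partial_j\eta]\to0$, the first term is $\beta\,b^TMw+o(1)$. In the second term we replace $V_{ij}$ by $s_i$, at a cost of at most $\lambda|b||s-Ve_j|$. The sum $\sum_ib_is_i\tilde f(u_i)$ has mean $\mu\langle b,s\rangle$, and its variance tends to zero by (\ref{poinc}). As $\E Q(\eta)\to\alpha$, the proof is complete. \qed

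To pass from Gaussian variables to signs, we associate with a square integrable function $\Phi(g)$ its \emph{multilinear part}
$$\Phi^\flat(x)=\sum_{I\subseteq\{1,\ldots,N\}}\E\Big[\Phi(g)\prod_{k\in I}g_k\Big]\prod_{k\in I}x_k.$$
We regard it as a function on $\{-1,1\}^N$ with the uniform measure. The map $\Phi\mapsto\Phi^\flat$ is a contraction between the $L^2$ spaces. The next lemma is a variant of the invariance principle from \cite{moo}.

\begin{lem}\label{lemround}
For all $A,\eps>0$ there is $\iota>0$ with the following property. If $\Phi:\R^N\to[-1,1]$ is smooth, $\E|\nabla\Phi|^2\le A$ and $\max_k\E(\partial_k\Phi)^2\le\iota$, then $\Phi^\flat$ is within $L^2$-distance $\eps$ of a function with values in $[-1,1]$.
\end{lem}

\emph{Proof.} Let $\omega(t)=\dist(t,[-1,1])^2$ and let $D$ be a positive integer. By mollifying $\omega$ we get a convex function $\chi$ with a bounded third derivative and $\omega\le\chi\le\omega+1/D$. Let $\Phi_0$ be the part of degree at most $D$ of the Hermite expansion of $\Phi$. Then $\E\omega(\Phi_0)\le\E(\Phi-\Phi_0)^2\le A/D$.

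Obtain $\Phi_k$ from $\Phi_{k-1}$ by deleting the Hermite terms of degree at least $2$ in $g_k$, and then replacing $g_k$ by an independent random sign. Write $\Phi_{k-1}=U+\Delta$ and $\Phi_k=U+\Delta'$, where $U$ is the average over the $k$-th variable. Conditionally on the other variables, $\Delta$ and $\Delta'$ have mean zero, and the second moment of $\Delta'$ is at most that of $\Delta$. Also $\E\Delta^2\le\E(\partial_k\Phi)^2$. Since $\chi''\ge0$, Taylor's formula at $U$ yields
$$\E\chi(\Phi_k)-\E\chi(\Phi_{k-1})\le\|\chi'''\|_\infty\,\E\left(|\Delta|^3+|\Delta'|^3\right)\le C_D\left(\E(\partial_k\Phi)^2\right)^{3/2}.$$
The last step uses hypercontractivity: $\|p\|_{L^3}\le2^{D/2}\|p\|_{L^2}$ for polynomials $p$ of degree at most $D$ in independent signs and Gaussians. Summing over $k$, we get $\E\omega(\Phi_N)\le(A+1)/D+C_DA\sqrt\iota$. Finally, $\E(\Phi^\flat-\Phi_N)^2\le A/D$. It remains to take $D$ large and then $\iota$ small. \qed

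We can now prove the lower bound, in a form that does not require invertibility.

\begin{twr}\label{twrlower}
If every row of a real $n\times n$ matrix $B$ has $\ell_1$ norm at least $\sqrt n$, then $\|B\|_{\infty\to1}\ge(c_0-o(1))n$, where $o(1)$ depends only on $n$. Consequently,
$$\liminf_{n\to\infty}\frac{d_{BM}(\mathcal C_n,\mathcal C_n^*)}{\sqrt n}\ge c_0>0.85.$$
\end{twr}

\emph{Proof.} For $T$ as in (\ref{defd}) we have $1=\sum_i(T^{-1})_{ji}T_{ij}\le\sum_i|(T^{-1})_{ji}|$. So the second claim follows from the first, applied to $B=\sqrt n\,T^{-1}$.

Consider a sequence of matrices $B$ as in the statement, with $n\to\infty$, such that $\|B\|_{\infty\to1}\le n$ and $\|B\|_{\infty\to1}/n$ converges. By (\ref{limit}) it is enough to show that the limit is at least $\alpha\mu+\beta\sigma$. Shrinking a row does not increase the norm, so we assume that every row $b_j$ has $\|b_j\|_1=\sqrt n$. Let $K$ be large, and let $0<\delta\le K^{-4}$ be sufficiently small in terms of $\lambda$ and $K$. By $C$ we denote constants depending only on $\lambda$. All estimates below are for large $n$.

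\textbf{Step 1. Choice of the vectors $v_i$.} Choose $S_{ij}=\pm n^{-1/2}$ with $B_{ji}S_{ij}\ge0$, so that $(BS)_{jj}=1$. Let $S=\sum_k\tau_k\xi_k\zeta_k^T$ be a singular value decomposition, and let $S_t$ be the sum of the terms with $\tau_k>t$. The entry $(S_t)_{ij}$ is the inner product of the vectors $(\sqrt{\tau_k}\xi_k(i))_{\tau_k>t}$ and $(\sqrt{\tau_k}\zeta_k(j))_{\tau_k>t}$. Their squared norms are at most $1/t$, because the rows and columns of $S$ are unit vectors. Together with (\ref{groth}) this gives
\begin{equation}\label{tail}
|(S_t)_{ij}|\le\frac1t,\qquad\sum_j|(BS_t)_{jj}|\le\frac{2n}t.
\end{equation}

Passing to a subsequence, we assume that the probability measures giving mass $\tau_k^2/n$ to each $\tau_k$ converge weakly on the compact space $[0,\infty]$. Choose $L\ge1/\delta$ so that the limit gives mass less than $\delta^2$ to $[L,\infty)$. If $L_n\to\infty$ slowly enough, then the matrices $V=S-S_L$ and $V'=S-S_{L_n}$ satisfy
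$$\|V\|\le L,\qquad\|V'-V\|_{HS}^2\le\delta^2n.$$
Their rows and columns have norm at most $1$. Let $s_j$ be the $j$-th column of $V'$. By (\ref{tail}),
$$|V_{ij}|\le2\delta,\qquad\max_j\|s_j\|_\infty\to0,\qquad\sum_j|\langle b_j,s_j\rangle-1|=o(n).$$
Let $N=n+n^2$. We complete the $i$-th row of $V$ to a unit vector $v_i\in\R^N$ by placing equal entries in the $i$-th additional block of $n$ coordinates. Then $\|v_i\|_\infty\le2\delta$ and $\|R\|\le L^2+1$.

\textbf{Step 2. The Gaussian estimate.} Put
$$\eps=K^{-5},\qquad y_j=(M+\eps I)^{-1}s_j,\qquad a_j=\langle y_j,s_j\rangle=y_j^TMy_j+\eps|y_j|^2.$$
By Lemma \ref{lemrank} and the triangle inequality,
\begin{equation}\label{suma}
\sum_ja_j=\big\|(M+\eps I)^{-1/2}V'\big\|_{HS}^2\le n\Big(\frac1\sigma+\frac\delta{\sqrt\eps}\Big)^2\le n\Big(\frac1\sigma+\frac1K\Big)^2.
\end{equation}
Let $\Lambda=L^2+2$. The matrix $I-(M+\eps I)/\Lambda$ has operator norm at most $1-\eps/\Lambda$, and its rows have $\ell_1$ norm at most $2$. The Neumann series therefore gives
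$$\|y_j\|_\infty\le\frac1\Lambda\sum_{m\ge0}\min\big\{2^m\|s_j\|_\infty,\,(1-\eps/\Lambda)^m\big\}\longrightarrow0,$$
uniformly in $j$. We call an index $j$ \emph{good} if
$$|b_j|\le K,\qquad a_j\le K,\qquad|\langle b_j,s_j\rangle-1|\le K^{-1},\qquad|s_j-Ve_j|\le K^{-2}.$$
By (\ref{groth}) we have $\sum_j|b_j|\le2n$. Hence Markov's inequality shows that all but $Cn/K$ indices are good. For a good index,
$$b_j^TMy_j=\langle b_j,s_j\rangle-\eps\langle b_j,y_j\rangle\ge1-\frac1K-K\sqrt{\eps a_j}\ge1-\frac2K.$$
By the Cauchy-Schwarz inequality, $y_j^TMy_j$ is then bounded below by a positive number independent of $n$. So Lemma \ref{lemgauss} applies to $b_j$, $s_j$ and $w_j=y_j/(y_j^TMy_j)^{1/2}$. It does so uniformly in good $j$, since the index in that lemma is arbitrary. Note that $b_j^TMw_j\ge(1-2/K)a_j^{-1/2}$.

Let $\eta_j$ and $X_j$ be the variables given by the lemma, and put $X_j=0$ if $j$ is not good. Let $Y_i=f(u_i)$. From (\ref{suma}) and the convexity of $a\mapsto a^{-1/2}$ we get $\sum_{j\text{ good}}a_j^{-1/2}\ge(\sigma-C/K)n$. Therefore
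\begin{equation}\label{gaussvalue}
\sum_{i,j}B_{ji}\E[X_jY_i]\ge\Big(\alpha\mu+\beta\sigma-\frac CK\Big)n.
\end{equation}

\textbf{Step 3. Passing to the cube.} The Hermite terms of $Y_i$ that are not multilinear have total squared norm at most
$$\sum_k\E(\partial_k^2Y_i)^2\le\|f''\|_\infty^2\|v_i\|_\infty^2\le C\delta^2.$$
Since $\E X_j^2\le4$, inequality (\ref{groth}) allows us to replace $\E[X_jY_i]$ in (\ref{gaussvalue}) by $\E[X_j^\flat Y_i^\flat]$, at a total cost of $C\delta n$.

We have $\E|\nabla Y_i|^2\le\lambda^2$ and $\E(\partial_kY_i)^2\le4\lambda^2\delta^2$. By Lemma \ref{lemround} and the choice of $\delta$, each $Y_i^\flat$ is within $L^2$-distance $1/K$ of a function $\overline Y_i$ with values in $[-1,1]$.

For good $j$, let $P_j$ and $Q_j$ be the averages of $P(\eta_j)$ and $Q(\eta_j)$ over the variable $g_j$. As $\E(\partial_j\eta_j)^2\to0$, the Poincar\'e inequality in this variable shows that $P(\eta_j)-P_j$ and $Q(\eta_j)-Q_j$ tend to zero in $L^2$. Being bounded, they also tend to zero in $L^4$. Hence $X_j-P_j-g_jQ_j\to0$ in $L^2$. The functions $P_j\pm Q_j$ have values in $[-1,1]$. By Lemma \ref{lemgauss} and Jensen's inequality, they satisfy the assumptions of Lemma \ref{lemround} with a fixed $A$ and with $\iota\to0$. Moreover,
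$$(P_j+g_jQ_j)^\flat=P_j^\flat+x_jQ_j^\flat,$$
which equals $(P_j\pm Q_j)^\flat$ when $x_j=\pm1$. Thus every $X_j^\flat$ is within distance $o(1)$ of a function $\overline X_j$ with values in $[-1,1]$. Using (\ref{groth}) once more, we conclude that
$$\|B\|_{\infty\to1}\ge\E\sum_{i,j}B_{ji}\overline X_j\overline Y_i\ge\Big(\alpha\mu+\beta\sigma-\frac CK\Big)n.$$
Since $K$ was arbitrary, the theorem follows. \qed

\section{The upper bound for the distance between the cube and the cross-polytope}
\label{sectupper}

In this section $m$ runs over the orders of Hadamard matrices. For each $m$ we fix an orthogonal matrix $O_m$ with entries $\pm m^{-1/2}$. We define random matrices $U_r$ of order $2^rm$ by
$$U_0=O_m\Pi,\qquad U_{r+1}=\frac1{\sqrt2}\begin{bmatrix}U_r&U_r\\U_r'&-U_r'\end{bmatrix}\Pi.$$
Here $U_r'$ is an independent copy of $U_r$, and each $\Pi$ is a new, independent, uniformly distributed signed permutation matrix. Every $U_r$ is orthogonal, and all its entries have the same absolute value.

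We want $U_r$ to map every sign vector far away from all sign vectors. For $u\in\R^N$ we measure this by
$$Z(u)=\exp\Big(-6\sum_{i=1}^N(|u_i|-1)^2\Big).$$
For $z\in\R^N$, let $\nu_z$ be the law of a uniformly chosen coordinate of $z$ multiplied by a random sign. If $N=2^rm$, then $\E Z(U_rz)$ depends on $z$ only through $\nu_z$.

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy; the standard facts used below can be found in \cite{ct}. For a finitely supported symmetric law $\nu$ and $X\sim\nu$, let
$$e(\nu)=\E X^2,\qquad J(\nu)=\inf_W\Big\{I(X;W)+\frac32\E(X-W)^2\Big\}.$$
The infimum runs over real random variables $W$ jointly distributed with $X$. Put $\theta=0.999$ and
$$\Psi(\nu)=\theta J(\nu)+\frac75\big(\sqrt{e(\nu)}-1\big)^2-\frac18(e(\nu)-1),$$
$$F_r(z)=\frac1N\log\E Z(U_rz)+\Psi(\nu_z)\qquad(z\in\R^N,\ N=2^rm).$$
Our aim is to show that $F_r$ is almost non-positive for large $r$. If $|u|=|z|=a\sqrt N$ with $a>0$, then
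\begin{equation}\label{scale}
\sum_i(|u_i|-1)^2=N(a-1)^2+\frac1a\sum_i(|u_i|-a)^2.
\end{equation}
Since $J\le\frac32e$, it follows (also for $a=0$) that
\begin{equation}\label{coerc}
F_r(z)\le-4.6(a-1)^2+\frac32a^2+\frac18.
\end{equation}
The right-hand side is negative for $a\le0.6$ and tends to $-\infty$ as $a\to\infty$.

By an \emph{alphabet} we mean a finite symmetric subset of $\R$.

\begin{lem}\label{lemstep}
Let $\mathcal A$ be an alphabet, $N=2^rm$ and $z\in\mathcal A^{2N}$. There exist random variables $X,Y$, both with law $\nu_z$, and vectors $z_\pm\in\R^N$ over the alphabet $(\mathcal A+\mathcal A)/\sqrt2$, such that $\nu_{z_\pm}$ is the law of $(X\pm Y)/\sqrt2$ and
$$F_{r+1}(z)\le\frac{F_r(z_+)+F_r(z_-)}2-\frac{1-\theta}2I(X;Y)+O_{\mathcal A}\Big(\frac{\log(N+1)}N\Big).$$
\end{lem}

\emph{Proof.} Write $\Pi z=(z',z'')$ and $z_\pm=(z'\pm z'')/\sqrt2$. Let $\pi$ be the empirical distribution of the $N$ pairs $(z'_i,z''_i)$. The vector $\Pi z$ is distributed as an independent sample from $\nu_z$, conditioned to have the same absolute values as $z$ up to order. This condition has probability at least $(2N+1)^{-|\mathcal A|}$. By the method of types, each value of $\pi$ has probability at most
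$$(2N+1)^{|\mathcal A|}\exp\big(-ND(\pi\,\|\,\nu_z\otimes\nu_z)\big).$$
Let $(X,Y)$ have the law obtained by symmetrizing $\pi$ under the maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$. Both marginals are $\nu_z$, and $X_\pm=(X\pm Y)/\sqrt2$ has law $\nu_{z_\pm}$. By convexity, $D(\pi\,\|\,\nu_z\otimes\nu_z)\ge I(X;Y)$. There are polynomially many values of $\pi$, so for one of them
\begin{equation}\label{types}
\E Z(U_{r+1}z)\le(N+1)^{O_{\mathcal A}(1)}e^{-NI(X;Y)}\,\E Z(U_rz_+)\,\E Z(U_rz_-).
\end{equation}

Generate $W_+$ from $X_+$ and $W_-$ from $X_-$ by independent channels, and put $W_X=(W_++W_-)/\sqrt2$, $W_Y=(W_+-W_-)/\sqrt2$. This rotation preserves the sum of the two squared errors. Also
\begin{align*}
I(X;W_X)+I(Y;W_Y)&\le I(X,Y;W_+,W_-)+I(X;Y)\\
&\le I(X_+;W_+)+I(X_-;W_-)+I(X;Y).
\end{align*}
Hence $2J(\nu_z)\le J(\nu_{z_+})+J(\nu_{z_-})+I(X;Y)$. The other terms of $\Psi$ form a convex function of $e$, and $2e(\nu_z)=e(\nu_{z_+})+e(\nu_{z_-})$. Thus
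$$2\Psi(\nu_z)\le\Psi(\nu_{z_+})+\Psi(\nu_{z_-})+\theta I(X;Y),$$
and the lemma follows from (\ref{types}). \qed

The constants in $\Psi$ were chosen to make the next lemma true.

\begin{lem}\label{lemnormal}
Consider a sequence of vectors $z\in\R^N$ with $N=2^rm\to\infty$, where $r$ may vary. Suppose that $|z|^2/N$ is bounded and that $\nu_z$ converges weakly to the law of $\sqrt vG$ for some $v\ge0$. Then $\limsup F_r(z)\le0.005$.
\end{lem}

\emph{Proof.} We may assume that $|z|/\sqrt N\to a$, so that $v\le a^2$. By (\ref{coerc}) we may also assume that $a\ge0.6$. Put
$$y=\frac{3v}a,\qquad b=\frac{6a}{1+4y},\qquad\Theta(b)=\max_{w\in\R}\left(e^{-b(w-1)^2}+e^{-b(w+1)^2}\right).$$
Let $\ell(t)=t/2$ for $0\le t\le1$, and $\ell(t)=(1+\log t)/2$ for $t\ge1$. We shall prove three estimates:
\begin{align}
\limsup\frac1N\log\E Z(U_rz)&\le-6(a-1)^2-\frac12\log(1+4y)+\log\Theta(b),\label{est1}\\
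\limsup J(\nu_z)&\le\ell(3v),\label{est2}\\
\log\Theta(b)&\le\frac12\log(1+4y)-\ell(y)+0.001.\label{est3}
\end{align}

For (\ref{est1}), assume that $z_1\ge\ldots\ge z_N\ge0$. Write a standard Gaussian vector as $g=\Pi g^*$, where $g^*$ lists the numbers $|g_i|$ in decreasing order. Then $\Pi$ is uniform and independent of $g^*$. Convergence of the quantile functions gives $\frac1N\sum_i\min\{1,|z_i-\sqrt vg_i^*|\}\to0$ in probability. By rounding to the nearest integers, write
$$z=\sqrt vg^*+\zeta+\rho,\qquad\zeta\in\mathbb Z^N,\quad\|\rho\|_\infty\le\tfrac12.$$
There is an event of probability at least $\frac12$, depending only on $g^*$, on which $|\rho|^2=o(N)$, $|\zeta|^2=O(N)$, and $\zeta$ has $o(N)$ non-zero coordinates. On this event $\|\zeta\|_1=o(N)$, so $\Pi\zeta$ belongs to a deterministic set $\mathcal Z$ of cardinality $e^{o(N)}$.

We have $U_r=O\Pi$ with $O$ orthogonal and independent of $\Pi$, and we condition on $O$. Let $\widetilde Z(u)=\exp\left(-\frac6a\dist(u,\{-a,a\}^N)^2\right)$. By (\ref{scale}),
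$$Z(O\Pi z)=e^{-6N(a-1)^2+o(N)}\widetilde Z(O\Pi z).$$
The distance to a set is $1$-Lipschitz, so on our event discarding $\rho$ changes $\widetilde Z$ by a factor $e^{o(N)}$. The event is independent of $\Pi$, and $Og$ is a standard Gaussian vector. Therefore
$$\E\widetilde Z(O\Pi z)\le e^{o(N)}\sum_{\zeta'\in\mathcal Z}\E\widetilde Z(\sqrt vOg+O\zeta')\le e^{o(N)}\Big(\sup_w\sum_\pm\E e^{-\frac6a(w+\sqrt vG\pm a)^2}\Big)^N.$$
The supremum equals $(1+4y)^{-1/2}\Theta(b)$, which proves (\ref{est1}).

For (\ref{est2}), couple $X\sim\nu_z$ with $G$ so that $X-\sqrt vG\to0$ in probability. Rounding as before gives $X=\sqrt vG+\zeta+\rho$ with $\zeta$ integer valued, $\E\rho^2\to0$ and $\E|\zeta|\to0$. Then $H(\zeta)\to0$, because $H(\zeta)\le t\E|\zeta|+\log\sum_{k\in\mathbb Z}e^{-t|k|}$ for every $t>0$. There is a variable $W$ with
$$I(G;W)+\frac32\E(\sqrt vG-W)^2=\ell(3v).$$
Indeed, take $W=0$ if $3v\le1$, and the Gaussian test channel with mean square error $\frac13$ otherwise. Make $W$ conditionally independent of $X$ given $G$. Then $I(X;W+\zeta)\le I(G;W)+H(\zeta)$, so $W+\zeta$ yields (\ref{est2}).

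For (\ref{est3}), note that $\Theta$ is non-increasing. Moreover, $\Theta(t)=2e^{-t}$ for $0\le t\le\frac12$, since $\cosh(2tw)\le e^{2t^2w^2}$. There are three cases.
\begin{enumerate}
\item $y\ge1$. From $y\le3a$ we get $b\ge\frac{2y}{1+4y}$. So $\log\Theta(b)\le\log2-\frac12+\frac1{2(1+4y)}$, and it suffices to use $\log\left(1+\frac1{4y}\right)\ge\frac1{1+4y}$.
\item $\frac15\le y\le1$. Here $b>\frac12$, so $\log\Theta(b)\le\log2-\frac12<0.1932$. The concave function $\frac12\log(1+4y)-\frac y2$ exceeds $0.1938$ at both ends of this interval.
\item $y\le\frac15$. The same concave function is non-negative here, and $b\ge2$. Considering $|w|$ in $[0,0.5]$, $[0.5,0.9]$ and $[0.9,\infty)$, we get
$$\Theta(2)\le\max\left\{e^{-0.5}+e^{-2},\ e^{-0.02}+e^{-4.5},\ 1+e^{-7.22}\right\}<1.001.$$
\end{enumerate}

Finally, $t\ell'(t)\le\frac12$ implies $\ell(3v)=\ell(ay)\le\ell(y)+\frac12\max\{a-1,0\}$. Also $\frac18(a^2-1)\ge\frac14(a-1)$. Adding up the estimates, we obtain
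$$\limsup F_r(z)\le0.001+\frac14|a-1|-4.6(a-1)^2<0.005.\eqno\qed$$

Next we show that the Gaussian case controls all the others.

\begin{lem}\label{lemdepth}
There exists $r$ such that, for every alphabet $\mathcal A$ and all sufficiently large $m$, we have $F_r(z)\le0.006$ for every $z\in\mathcal A^{2^rm}$.
\end{lem}

\emph{Proof.} Let
$$\delta_r=\sup_{\mathcal A}\,\limsup_{m\to\infty}\,\max_{z\in\mathcal A^{2^rm}}F_r(z).$$
This sequence is bounded above by (\ref{coerc}) and non-increasing by Lemma \ref{lemstep}. Suppose that its limit $\delta$ exceeds $0.005$.

Fix a positive integer $q$ and $\eps>0$. Choose $r>q$ with $\delta_{r-q}\le\delta+\eps$. Over some alphabet there are vectors $z^0$, with $m$ arbitrarily large, such that $F_r(z^0)\ge\delta-\eps$. For $i<q$ define $z^{i+1}=(z^i)_+$ by Lemma \ref{lemstep}, and let $I_i$ be the corresponding mutual information. Take $m\ge q$ so large that all error terms in that lemma are at most $\eps$, and that $F_{r-i-1}((z^i)_\pm)\le\delta+2\eps$ for $i<q$. Then
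$$2\eps\ge F_{r-i-1}(z^{i+1})-\delta\ge2\big(F_{r-i}(z^i)-\delta\big)-4\eps+(1-\theta)I_i.$$
By induction, $F_{r-i}(z^i)\ge\delta-6^i\eps$ and $(1-\theta)I_i\le8\cdot6^i\eps$. Choosing $\eps$ small, we obtain for every $q$ a chain $z^0,\ldots,z^q$ with
\begin{equation}\label{chain}
F_{r-i}(z^i)\ge\delta-\frac1q\quad(i\le q),\qquad I_i\le\frac1q\quad(i<q).
\end{equation}

By (\ref{coerc}), the second moments of all the laws $\nu_{z^i}$ are bounded independently of $q$. Along a subsequence of values of $q$, the laws $\nu_{z^0}$ converge weakly to a symmetric law $\nu$ of finite variance $v$. By Pinsker's inequality and (\ref{chain}), the pair $(X,Y)$ used in each step approaches an independent pair in total variation. Hence, for fixed $i$, the laws $\nu_{z^i}$ converge to the law of $2^{-i/2}(X_1+\ldots+X_{2^i})$, where the $X_k\sim\nu$ are independent. By the central limit theorem and a diagonal argument, we can choose $i=i(q)\le q$ so that $\nu_{z^i}$ converges to the law of $\sqrt vG$. Now Lemma \ref{lemnormal} contradicts (\ref{chain}). Thus $\delta\le0.005$, and any $r$ with $\delta_r<0.006$ will do. \qed

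To apply this to sign vectors, we perform one more doubling and compute its effect explicitly.

\begin{twr}\label{twrupper}
There exists $r$ such that, for every sufficiently large Hadamard order $m$, some Hadamard matrix $A$ of order $n=2^{r+1}m$ satisfies $\|A\|_{\infty\to1}\le0.9797\,n^{3/2}$. Consequently,
$$\limsup_{n\to\infty}\frac{d_{BM}(\mathcal C_n,\mathcal C_n^*)}{\sqrt n}\le0.9797.$$
\end{twr}

\emph{Proof.} Take $r$ from Lemma \ref{lemdepth} and let $N=2^rm$, so that $n=2N$. For $x\in\{-1,1\}^n$, the vector $\Pi x=(x',x'')$ is a uniformly distributed sign vector. Let $p$ be the proportion of coordinates in which $x'$ and $x''$ agree, and let $h(p)=-p\log p-(1-p)\log(1-p)$. Each value of $p$ has probability at most $e^{-N(\log2-h(p))}$.

Denote by $\nu^p$ the law with mass $p/2$ at each of $\pm\sqrt2$ and mass $1-p$ at $0$. The laws associated with $(x'+x'')/\sqrt2$ and $(x'-x'')/\sqrt2$ are $\nu^p$ and $\nu^{1-p}$. So for large $m$, Lemma \ref{lemdepth} gives
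\begin{equation}\label{first}
\E Z(U_{r+1}x)\le(N+1)\max_pe^{-N\left(\log2-h(p)+\Psi(\nu^p)+\Psi(\nu^{1-p})-0.012\right)}.
\end{equation}

For $X\sim\nu^p$ and any $W$, the Gibbs inequality applied conditionally on $W$ yields
$$H(X\mid W)-\frac32\E(X-W)^2\le\log\sup_w\sum_{k\in\mathbb Z}e^{-\frac32(\sqrt2k-w)^2}=\log\sum_{k\in\mathbb Z}e^{-3k^2}<0.095.$$
The supremum is attained at $w=0$, because this periodic function has positive Fourier coefficients. Hence $J(\nu^p)\ge h(p)+p\log2-0.095$, and therefore
$$\theta J(\nu^p)+\theta J(\nu^{1-p})\ge2h(p)+\log2-0.192.$$
Put $t=2p-1$. The second moments of the two laws are $1+t$ and $1-t$, so the linear terms of $\Psi$ cancel. We use the elementary inequalities
$$(\sqrt{1+t}-1)^2+(\sqrt{1-t}-1)^2\ge\frac{t^2}2,\qquad h(p)\ge(1-t^2)\log2.$$
As $\frac7{10}>\log2$, the expression in parentheses in the exponent of (\ref{first}) is at least
$$2\log2+h(p)+\frac7{10}t^2-0.204\ge3\log2-0.204.$$
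Summing over all $4^N$ sign vectors, we get for large $m$
$$\E\sum_xZ(U_{r+1}x)\le(N+1)e^{-N(\log2-0.204)}\le e^{-0.244n}.$$
Thus some realization $U$ of $U_{r+1}$ satisfies $Z(Ux)\le e^{-0.244n}$ for all sign vectors $x$. Since $|Ux|^2=n$, we have $Z(Ux)=e^{-12(n-\|Ux\|_1)}$. It follows that
$$\|U\|_{\infty\to1}\le\Big(1-\frac{0.244}{12}\Big)n<0.9797\,n,$$
and we take $A=\sqrt n\,U$. The choice $T=A^T$ in (\ref{defd}) gives $d_n\le0.9797\sqrt n$ in these dimensions.

Now let $n$ be arbitrary. By Paley's construction \cite{paley}, $q+1$ is a Hadamard order for every prime $q\equiv3\pmod4$. The ratios of consecutive such primes tend to $1$. So we can write $n=n'+n''$, where $n'=2^{r+1}m$ and $n''=o(n)$. Block diagonal matrices in (\ref{defd}) show that $d_n\le d_{n'}+d_{n''}$. The same subadditivity, applied to Sylvester's matrices and the binary expansion of $n''$, gives $d_{n''}\le4\sqrt{n''}$. Hence $d_n\le(0.9797+o(1))\sqrt n$. \qed

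\begin{remark}\label{remgb}
Let $\gamma_n$ be the minimum of $\|A\|_{\infty\to1}$ over all $n\times n$ matrices with entries $\pm1$. This is the value of the Gale-Berlekamp switching game. The classical estimates place $\gamma_n/n^{3/2}$ asymptotically between $\sqrt{2/\pi}$ and $1$; see \cite{bs}, and \cite{pr,nprs} for recent work. Theorem \ref{twrlower} applies to $B=A/\sqrt n$. In the other direction, we can take a submatrix of a matrix from Theorem \ref{twrupper} of order $(1+o(1))n$. Therefore
$$0.85\,n^{3/2}<\gamma_n<0.98\,n^{3/2}$$
for all sufficiently large $n$.
\end{remark}

We have no reason to believe that either constant in (\ref{new}) is optimal, and our proofs give no explicit bound on the dimension from which the estimates hold. We also do not know whether the sequence $d_n/\sqrt n$ converges.

\end{document}
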